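\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\argmax}{argmax}

\title{A Short Proof of the Lower Bound for\\ Distributed Private Heavy Hitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Hsu, Khanna and Roth
that finding the \emph{heavy hitter} among $n$ parties in the \emph{local}
model of differential privacy requires error $\Omega(\sqrt n)$. The proof
covers every constant $\epsilon$, every constant $\delta<1$, and any amount of
interaction. It bounds one exponential moment in two ways, using the AM--GM and
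Jensen inequalities. It needs no central limit theorem, concentration
inequality, information theory, or reduction from another problem. For
completeness, we also prove the nearly matching upper bound, using a known
mechanism.
\end{abstract}

\section{Introduction}
Consider a software vendor who wants to learn which of two settings is more
popular among her $n$ customers. The customers trust neither her nor any
intermediary, so each of them randomizes whatever he tells her. She may
question them in any order, and may go back to a customer after hearing from
the others. If one setting is far ahead, she will find out. How close can the
contest be before she starts making mistakes?

This is the smallest case of the \emph{heavy hitters} problem under
\emph{local differential privacy}. In general, each party holds an element of a
universe $N$, and we want an element whose count is within $\alpha$ of the
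largest. Hsu, Khanna and Roth~\cite{HKR12} showed that
$\alpha=O(\sqrt{n\log|N|})$ is achievable, and that $\alpha=\Omega(\sqrt n)$ is
necessary already when $|N|=2$. A trusted curator can achieve error independent
of $n$, so their lower bound separates the local and centralized models.

Their lower bound is stated for $(\epsilon,\delta)$-privacy with \emph{any}
constant $\delta<1$. For instance, it applies when each customer announces his
true setting with probability $0.99$. In this range privacy hides only a small
fraction of the data, so a proof cannot afford to lose constant factors in
measuring what has been revealed. We show that the whole range can nevertheless
be handled by one short computation.

\subsection{Our Results}
Throughout, we write
\[ \eta=\frac{2(1-\delta)}{1+e^{\epsilon}}\in(0,1]. \]
We prove that once $n\ge 81/\eta^2$, no $(\epsilon,\delta)$-local algorithm has
error at most $\alpha=\sqrt n$ with failure probability at most
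$\beta=e^{-41/\eta^2}$ (Theorem~\ref{thm-lower}). For $\epsilon\le 1/2$ we have
$\eta\ge\frac34(1-\delta)$, so $\beta=\Omega(1)$ whenever $\delta$ is bounded
away from $1$. This is the full statement of~\cite[Theorem 3.3]{HKR12}. The
same computation allows any constant $\epsilon$, and shows that the error grows
like $\sqrt{n\log(1/\beta)}$ as $\beta$ decreases.

We also include the upper bound of~\cite[Theorem 3.2]{HKR12}, without its
dependence on $\delta$, so that both halves of their characterization are
proved here. That part is not new.

\subsection{Our Techniques}
Like~\cite{HKR12}, we give the parties uniformly random bits, and use the fact
that the bits are still independent given the transcript. Their argument then
shows by a Chernoff bound that many bits remain nearly unbiased, approximates
the conditional distribution of the count by the Berry--Esseen theorem, and
passes from counting to heavy hitters by a binary search over dummy parties.

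We replace these three steps by looking at $\EE[e^{\lambda W}]$, where $W$ is
the signed margin by which the algorithm's answer \emph{loses}. Take
$\lambda=K/\sqrt n$. Privacy says that on average, an $\eta$ fraction of each
bit is still a fair coin when the algorithm stops, which makes the moment at
least about $e^{\eta K^2/2-K}$. Accuracy says that $W\le\sqrt n$ except with
probability $\beta$, which makes it at most $e^K+2\beta e^{K^2/2}$. However
small $\eta$ is, the quadratic $\eta K^2/2-K$ exceeds $K$ for a large enough
constant $K$. Hence $\beta$ is bounded away from zero.

\subsection{Related Work}
The closest proofs are those that apply anti-concentration to the posterior
distribution of the inputs. Besides~\cite{HKR12}, who credit the independence
argument to McGregor et al.~\cite{MMPRTV10}, these include the lower bound for
summation of Chan, Shi and Song~\cite{CSS12}; see also Vadhan's
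survey~\cite{Vad17}. Bun, Nelson and Stemmer~\cite{BNS18} extended this
approach to obtain the factor $\sqrt{\log(1/\beta)}$, for non-interactive
frequency estimation with small $\delta$. An earlier bound of Beimel, Nissim
and Omri~\cite{BNO08} has $\delta=0$ and weakens with the number of rounds.

A second family of proofs bounds a divergence between the transcripts produced
by different input distributions. This was developed by Duchi, Jordan and
Wainwright~\cite{DJW13}, and applied to histograms by Bassily and
Smith~\cite{BS15}. Duchi and Rogers~\cite{DR19} and Joseph et
al.~\cite{JMNR19} extended it to full interaction, using the Hellinger distance
techniques of Braverman et al.~\cite{BGMNW16}. Hillebrand et al.~\cite{HMSV26}
recently took this route for two-candidate elections with $\delta=0$ and small
$\epsilon$. These proofs give the sharp factor $1/\epsilon$, which
neither the lower bound of~\cite{HKR12} nor ours does. However, they rely on
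privacy shrinking the divergence by enough to absorb the constants lost
elsewhere, and this fails as $\delta$ approaches $1$. A similar limitation
applies to the fact that computing a gap majority brings the expected posterior
variance of the sum down to $0.99n$~\cite{BGW20,SY26}: privacy only keeps that
variance above $\eta n$.

A third route is through the theorems of Kairouz, Oh and
Viswanath~\cite{KOV14,KOV16} on the optimality of randomized response. After
proving such a theorem, one must still bound the error of randomized response
from below. Our argument treats an arbitrary protocol directly.

Finally, our ingredients are standard. Writing a biased bit as a mixture of a
constant and a fair coin is the usual view of randomized response, used for
example in~\cite{CSUZZ19}. Deducing lower bounds on tails from exponential
moments is classical in the theory of large deviations. Our contribution is to
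apply them to the signed margin $W$, which we have not seen done before.

\section{Preliminaries}
Party $i\in[n]$ holds an element $x_i$ of a finite universe $N$. We write
$x=(x_1,\dots,x_n)$ for the database, and $v_p$ for the number of parties who
hold $p\in N$.

\begin{definition}
An algorithm is \emph{$(\alpha,\beta)$-accurate} if on each database, its
output $a\in N$ satisfies $v_a\ge\max_p v_p-\alpha$ except with probability at
most $\beta$.
\end{definition}

\subsection{Differential Privacy}
In the local model~\cite{KLNRS08}, an algorithm learns about $x$ through a
finite sequence of queries. In query $k$, it uses its own coins and the earlier
answers to choose a party $i_k$ and a randomized map $R_k$, and it receives a
fresh sample $y_k$ from $R_k(x_{i_k})$. A party may be queried many times. The
\emph{transcript} $T$ consists of the algorithm's coins, queries and answers,
so the output is a function of $T$.

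\begin{definition}
\label{def-local}
Such an algorithm is \emph{$(\epsilon,\delta)$-local} if for all databases
$x,x'$ that differ in one party's element, and all sets $E$ of transcripts,
\[ \Pr[T\in E\mid x]\le e^\epsilon\Pr[T\in E\mid x']+\delta. \]
\end{definition}

In~\cite{HKR12}, the requirement is that each party's answers be jointly
$(\epsilon,\delta)$-private. Privacy of this interaction implies
Definition~\ref{def-local}, since with the other inputs fixed, the algorithm
and the other parties together are just an analyst querying party $i$. (One can
also read the requirement as applying separately to each list of queries that
might occur. Appendix~\ref{app} shows that this affects only the constants.)

\subsection{Probabilistic Tools}
We use locality only through the following well-known property of
communication protocols.

\begin{lemma}
\label{lem-indep}
If $x$ is uniform on $\{-1,1\}^n$, then $x_1,\dots,x_n$ are independent given
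$T$.
\end{lemma}
\begin{proof}
Fix the algorithm's coins. The probability of a given transcript on input $x$
is
\begin{equation}
\label{eq-product}
\prod_k\Pr[R_k(x_{i_k})=y_k].
\end{equation}
Each factor involves one coordinate of $x$, so by Bayes' rule the posterior is
a product distribution. For continuous answers, read $\Pr[R(b)=y]$ as the
density of $R(b)$ with respect to the average of the distributions $R(1)$ and
$R(-1)$.
\end{proof}

A fair $\pm1$ coin $Y$ has $\EE[e^{\lambda Y}]=\cosh\lambda$, and
\begin{equation}
\label{eq-cosh}
e^{\lambda^2/3}\le\cosh\lambda\le e^{\lambda^2/2}
\qquad\text{for } 0\le\lambda\le1.
\end{equation}
The upper estimate follows by comparing power series. The lower one follows
from $\cosh\lambda\ge1+\lambda^2/2$ and $\ln(1+y)\ge 2y/3$ on $[0,1/2]$.

For the upper bound only, we use Hoeffding's inequality: a sum of $n$
independent $\pm1$ variables differs from its mean by more than $t$ with
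probability at most $2e^{-t^2/(2n)}$.

\section{Information Theoretic Bounds}
We first recall how to achieve error $O(\sqrt{n\log|N|})$, and then give our
proof of the lower bound. The two subsections can be read independently.

\subsection{An Upper Bound via Random Signs}
Algorithm~\ref{alg-sign} is the basic one-bit frequency estimator of Bassily,
Nissim, Stemmer and Thakurta~\cite{BNST17}, which builds on~\cite{BS15}. Each
party hashes its element to a sign, and reports that sign by randomized
response. Like the mechanism of~\cite{HKR12}, it runs in time linear in $|N|$.

\begin{algorithm}[ht]
\caption{Sign-HH Mechanism}
\label{alg-sign}
\begin{algorithmic}
\REQUIRE Private elements $x_i\in N$, $i\in[n]$. Privacy parameter
$0<\epsilon\le1$.
\ENSURE An approximate heavy hitter $a$.
\STATE $\theta\gets(e^\epsilon-1)/(e^\epsilon+1)$
\FOR{$i=1$ to $n$}
\STATE Publicly draw a uniformly random function $h_i:N\to\{-1,1\}$.
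\STATE Party $i$ privately draws $z_i\in\{-1,1\}$ with mean $\theta$, and sends
$y_i=z_ih_i(x_i)$.
\ENDFOR
\STATE $c_p\gets\sum_i y_ih_i(p)$ for each $p\in N$
\RETURN $a\gets\argmax_p c_p$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Sign-HH is $(\epsilon,0)$-local. For every $0<\beta<1$, it is
$(\alpha,\beta)$-accurate with
$\alpha=\frac{6}{\epsilon}\sqrt{2n\ln(2|N|/\beta)}$.
\end{theorem}
\begin{proof}
Given $h_i$, each value of $y_i$ has probability $(1\pm\theta)/2$, and
$(1+\theta)/(1-\theta)=e^\epsilon$. This gives privacy.

The sign $y_ih_i(p)$ has mean $\theta$ if $x_i=p$, and mean $0$ otherwise. So
$c_p$ is a sum of $n$ independent signs, and $\EE[c_p]=\theta v_p$. Let
$t=\sqrt{2n\ln(2|N|/\beta)}$. By Hoeffding's inequality and a union bound, with
probability at least $1-\beta$ we have $|c_p-\theta v_p|\le t$ for all $p$. In
that case $v_a\ge\max_pv_p-2t/\theta$, and
$\theta=\tanh(\epsilon/2)\ge\epsilon/3$.
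\end{proof}

\subsection{A Lower Bound via an Exponential Moment}
We now prove the main theorem. Privacy will force an exponential moment of the
losing margin to be large, and accuracy will force it to be small.

\begin{theorem}
\label{thm-lower}
Let $|N|\ge2$, $\epsilon\ge0$, $0\le\delta<1$, and
$\eta=2(1-\delta)/(1+e^\epsilon)$. If an $(\epsilon,\delta)$-local algorithm is
$(\alpha,\beta)$-accurate, where $\sqrt n\le\alpha\le\eta n/9$, then
\[ \beta>\exp\left(-\frac{41\alpha^2}{\eta^2n}\right). \]
In particular, for $n\ge81/\eta^2$, no $(\epsilon,\delta)$-local algorithm is
$(\sqrt n,\,e^{-41/\eta^2})$-accurate.
\end{theorem}
\begin{proof}
Name two universe elements $-1$ and $1$, and draw $x$ uniformly from
$\{-1,1\}^n$. We may assume that the output $a$ is $\pm1$, since all other
elements have count zero. Let
\[ S=\sum_ix_i,\qquad W=-aS=v_{-a}-v_a,\qquad
   \lambda=\frac{9\alpha}{\eta n}\le1. \]
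The algorithm fails exactly when $W>\alpha$. Also,
$\EE[W]\ge-\sqrt{\EE[S^2]}=-\sqrt n\ge-\alpha$.

\medskip\noindent\emph{Privacy makes the moment large.}
Let $g_i=g_i(T)$ be the more likely value of $x_i$ given $T$, with ties broken
arbitrarily, and let $u_i=2\Pr[x_i\ne g_i\mid T]\in[0,1]$. For $b=\pm1$, privacy
(averaged over the other inputs) gives
$\Pr[g_i=b\mid x_i=b]\le e^\epsilon\Pr[g_i=b\mid x_i=-b]+\delta$.
Averaging over $b$ gives $\Pr[g_i=x_i]\le e^\epsilon\Pr[g_i\ne x_i]+\delta$,
which rearranges to
\begin{equation}
\label{eq-guess}
\EE[u_i]=2\Pr[g_i\ne x_i]\ge\eta.
\end{equation}
Given $T$, the output $a$ is fixed, and $x_i$ is distributed as a fair coin
with probability $u_i$ and as the constant $g_i$ otherwise. So by the weighted
AM--GM inequality,
\[ \EE[e^{-\lambda ax_i}\mid T]
   =(1-u_i)e^{-\lambda ag_i}+u_i\cosh\lambda
   \ge e^{-\lambda a\EE[x_i\mid T]}(\cosh\lambda)^{u_i}. \]
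By Lemma~\ref{lem-indep}, multiplying over $i$ gives
$\EE[e^{\lambda W}\mid T]\ge e^{\lambda\EE[W\mid T]}(\cosh\lambda)^{\sum_iu_i}$.
We average over $T$ by Jensen's inequality for the exponential function, and
apply \eqref{eq-guess} and \eqref{eq-cosh}:
\begin{equation}
\label{eq-large}
\EE[e^{\lambda W}]\ge e^{\lambda\EE[W]}(\cosh\lambda)^{\eta n}
\ge e^{-\lambda\alpha+\eta n\lambda^2/3}=e^{2\lambda\alpha}.
\end{equation}

\medskip\noindent\emph{Accuracy makes the moment small.}
On each fixed database, $W\le\alpha$ except with probability at most $\beta$,
and always $W=\pm S$. Hence
$\EE[e^{\lambda W}\mid x]\le
e^{\lambda\alpha}+\beta(e^{\lambda S}+e^{-\lambda S})$.
Averaging over $x$,
\begin{equation}
\label{eq-small}
\EE[e^{\lambda W}]\le e^{\lambda\alpha}+2\beta(\cosh\lambda)^n
\le e^{\lambda\alpha}+2\beta e^{n\lambda^2/2}.
\end{equation}

Since $\lambda\alpha=9\alpha^2/(\eta n)\ge9$, we have
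$e^{2\lambda\alpha}-e^{\lambda\alpha}>2$. Comparing \eqref{eq-large} with
\eqref{eq-small} therefore gives
$\beta>e^{-n\lambda^2/2}\ge\exp(-41\alpha^2/(\eta^2n))$.
\end{proof}

We note that the bound for counting, which~\cite{HKR12} use as an intermediate
step, is now a consequence. On the universe $\{-1,1\}$, comparing an estimate
of $v_1$ with $n/2$ turns additive error $\alpha/2$ for counting into error
$\alpha$ for heavy hitters.

\section{Discussion and Open Questions}
We have derived the $\Omega(\sqrt n)$ lower bound from two properties of a
transcript: the inputs are independent given it, and each input has a constant
chance of being guessed wrongly from it. For $|N|=2$ and fixed $\epsilon>0$ and
$\delta<1$, our two theorems show that the optimal error is
$\Theta(\sqrt{n\log(1/\beta)})$ throughout the range
$e^{-n/2}\le\beta\le e^{-41/\eta^2}$. We chose constants for ease of checking,
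and the resulting failure probability is very small. We leave open whether an
equally short argument can give the optimal dependence on $\epsilon$, $\delta$,
$\beta$ and $|N|$ at once.

\appendix
\section{Another Convention for Local Privacy}
\label{app}
Some papers, such as~\cite{BNS18}, require that in every execution, the list of
maps applied to party $i$ be jointly $(\epsilon,\delta)$-private when regarded
as a fixed, non-adaptive list. Under this convention Theorem~\ref{thm-lower}
holds with $\eta^2/2$ in place of $\eta$. Privacy entered the proof only
through \eqref{eq-guess}, so it is enough to show that $\EE[u_i]\ge\eta^2/2$.

For distributions $P$ and $P'$, let $M=\sum\min(P,P')$ and $B=\sum\sqrt{PP'}$,
with integrals in the continuous case. Then $M$ is twice the error probability
of the best guess between $P$ and $P'$ under a uniform prior, $B$ is
multiplicative over independent samples, and $M\le B\le\sqrt{2M}$ by
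Cauchy--Schwarz. Write $B(R)$ for $B(R(1),R(-1))$. Applied to a fixed private
list, the argument for \eqref{eq-guess} gives $M\ge\eta$. Hence
$\prod_{k:\,i_k=i}B(R_k)\ge\eta$ in every execution.

Now fix the other inputs, and let $P_\pm$ be the distribution of $T$ when
$x_i=\pm1$. Let $Q$ be its distribution when party $i$ instead answers each
query $R$ with $y$ with probability
$\sqrt{\Pr[R(1)=y]\Pr[R(-1)=y]}\,/B(R)$. By \eqref{eq-product}, every
transcript $t$ that can occur under $Q$ satisfies
\[ \sqrt{P_+(t)P_-(t)}=Q(t)\prod_{k:\,i_k=i}B(R_k)\ge\eta\,Q(t). \]
Summing over $t$ gives $B(P_+,P_-)\ge\eta$, so $M(P_+,P_-)\ge\eta^2/2$.
Averaging over the other inputs, we get
$\EE[u_i]=2\Pr[g_i\ne x_i]\ge\eta^2/2$.

\end{document}
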